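# A short pathwise proof of the large deviation principle for locally monotone SPDEs with Lévy noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Xiong–Zhai large deviation principle for locally monotone SPDEs driven by small Poisson noise. Under any change of measure of bounded cost, a typical path nearly satisfies the skeleton equation and its energy identity. A deterministic argument shows that such paths have uniformly convergent subsequences. These two facts give both large deviation bounds, the compactness of the level sets, and the solvability of the skeleton equation. No compact embedding, variational representation, tightness argument or discretization is used.

## 1. The theorem

### 1.1 Setting

Let $V\subset H\subset V^*$ be a Gelfand triple: $V$ is a separable reflexive Banach space, densely and continuously embedded in a separable Hilbert space $H$. The three norms are $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. We write $\langle\cdot,\cdot\rangle$ for both the duality and the inner product.

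Let $\nu$ be a $\sigma$-finite measure on a Polish space $Z$. Fix $T>0$, and put $Z_t=[0,t]\times Z$ and $\mu=dt\otimes\nu$. Define
$$\ell(s)=s\log s-s+1,\qquad \Phi(r)=e^r-1-r .$$

The coefficients $A:[0,T]\times V\to V^*$ and $f:[0,T]\times V\times Z\to H$ are measurable. We assume the following for some $\alpha>1$, $\theta>0$ and $0\le F\in L^1(0,T)$, with $\alpha'=\alpha/(\alpha-1)$.

**(A1)** The map $s\mapsto\langle A(t,v+sw),w'\rangle$ is continuous for all $v,w,w'\in V$.

**(A2)** $2\langle A(t,v),v\rangle+\theta\|v\|^\alpha\le F_t(1+|v|^2)$.

**(A3)** For each $R$ there is $C_R$ such that, for $v,w\in V$ with $|v|,|w|\le R$,
$$\|A(t,v)\|_*^{\alpha'}\le C_R(F_t+\|v\|^\alpha),$$
$$2\langle A(t,v)-A(t,w),v-w\rangle\le C_R(F_t+\|v\|^\alpha+\|w\|^\alpha)\,|v-w|^2 .$$

**(A4)** There are measurable $L,G:Z_T\to[0,\infty)$ with
$$|f(t,v,z)|\le L(t,z)(1+|v|),\qquad |f(t,v,z)-f(t,w,z)|\le G(t,z)|v-w|,$$
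such that $\int\Phi(\lambda L)\,d\mu<\infty$ for every $\lambda>0$ and $\int\Phi(\lambda G)\,d\mu<\infty$ for some $\lambda>0$.

By (A4), $f$ extends by continuity to $v\in H$ with the same bounds, and $L\in L^2(\mu)$.

Fix $x\in H$. On a filtered probability space satisfying the usual conditions, let $N^\varepsilon$ be a Poisson random measure with compensator $\varepsilon^{-1}\mu$, and put $\tilde N^\varepsilon=N^\varepsilon-\varepsilon^{-1}\mu$. A *solution* of
$$X^\varepsilon_t=x+\int_0^tA(s,X^\varepsilon_s)\,ds+\varepsilon\int_{Z_t}f(s,X^\varepsilon_{s-},z)\,d\tilde N^\varepsilon \tag{1}$$
is an adapted process satisfying (1) whose paths lie a.s. in $D([0,T];H)\cap L^\alpha(0,T;V)$.

A *control* is a measurable $g:Z_T\to[0,\infty)$ with finite cost $J(g)=\int\ell(g)\,d\mu$. Put
$$B_g(t,v)=\int_Z f(t,v,z)(g(t,z)-1)\,\nu(dz).$$
For a path $y$ we abbreviate $A(s,y_s)$ and $B_g(s,y_s)$ to $A(y)$ and $B_g(y)$. The *skeleton equation* is
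$$y_t=x+\int_0^t\big(A(y)+B_g(y)\big)\,ds,\qquad y\in C([0,T];H)\cap L^\alpha(0,T;V). \tag{2}$$

**Theorem.** *Assume (A1)–(A4). For each $\varepsilon\in(0,1)$ let $X^\varepsilon$ be a solution of (1). Give $D([0,T];H)$ the topology of uniform convergence.*

1. *For every control $g$, equation (2) has a unique solution $Y^g$.*
2. *The function $I(y)=\inf\{J(g):Y^g=y\}$, with $\inf\emptyset=\infty$, has compact level sets $\{I\le a\}$.*
3. *For every open set $\mathcal O$ and every closed set $\mathcal C$,*
$$\liminf_{\varepsilon\to0}\varepsilon\log P(X^\varepsilon\in\mathcal O)\ge-\inf_{\mathcal O}I,\qquad
\limsup_{\varepsilon\to0}\varepsilon\log P(X^\varepsilon\in\mathcal C)\le-\inf_{\mathcal C}I .$$

The uniform topology is not separable, so the sets in part 3 need not be measurable. We prove the strongest reading, with inner probability in the lower bound and outer probability in the upper bound. The principle in the coarser Skorokhod topology follows.

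### 1.2 This contains the Xiong–Zhai theorem

Theorem 3.1 of Xiong and Zhai [17] assumes (A1), (A2) and, with $F,K\in L^1(0,T)$,
$$\|A(t,v)\|_*^{\alpha'}\le(F_t+C\|v\|^\alpha)(1+|v|^\beta),$$
$$2\langle A(t,v)-A(t,w),v-w\rangle+\int_Z|f(t,v,z)-f(t,w,z)|^2\,d\nu\le(K_t+\rho(w))|v-w|^2,$$
where $\rho(w)\le C(1+\|w\|^\alpha)(1+|w|^\beta)$. These give (A3) once $F$ is replaced by $1+F+K$.

It also assumes the two inequalities in (A4), with $L\in L^2(\mu)\cap\mathcal H_p$ for some $p\ge4$, with $G\in L^2(\mu)\cap\mathcal H_2$, and with further moments of $L$. Here $h\in\mathcal H_p$ means that, for some $\delta>0$, $e^{\delta h^p}$ is integrable on every set of finite measure.

If $h\in L^2(\mu)\cap\mathcal H_p$ and $p>1$, then $\int\Phi(\lambda h)\,d\mu<\infty$ for every $\lambda>0$. Indeed, $\Phi(\lambda h)\le\Phi(\lambda)h^2$ on $\{h\le1\}$, while $\{h>1\}$ has finite measure and $\Phi(\lambda h)\le Ce^{\delta h^p}$ there. So (A4) holds.

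The statement in [17] presupposes the solutions $X^\varepsilon$, which come from the well-posedness theory of Brzeźniak, Liu and Zhu [2]. We likewise take them as given. We use neither their uniqueness nor any moment bound.

### 1.3 Previous proofs and what is new

Xiong and Zhai use the weak convergence method, which rests on the variational representation of Budhiraja, Dupuis and Maroulas [4]; see also [3]. They prove high moment bounds and tightness for a controlled SPDE, pass to a Skorokhod representation, and identify the limit by a stochastic monotonicity argument. Their tightness proof uses compactness of the embedding $V\subset H$.

The simplest earlier proof that we know is due to Wu, Zhai and Zhu [16]. They remove the compactness assumption and need only $L\in L^2(\mu)\cap\mathcal H_2$, with $G$ as in (A4). They apply a refinement [12] of the criterion in [4], together with the Yamada–Watanabe theorem. Three separate arguments then remain:

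- solving the skeleton equation, starting from a Galerkin scheme;
- proving continuity of $g\mapsto Y^g$, by time discretization, cut-offs and entropy estimates;
- comparing the controlled SPDE with a randomly controlled skeleton.

The related results of Kumar and Mohan [10] on fully locally monotone drifts, and of Ganguly and Sundar [7] on fluid models, also use the weak convergence method.

**What is new is the proof.** One deterministic statement (Proposition 2) and one martingale estimate (Proposition 3) replace all three arguments, as well as the abstract criterion. The key is to include the energy identity in the definition of an approximate solution. It then suffices to select *one sample path for each $\varepsilon$*. We never take a limit of laws or solve an equation with a random control, and we quote no large deviation theorem.

The same proof covers weaker hypotheses than those of [16, 17]. The function $L$ needs only exponential moments rather than square-exponential ones, and the monotonicity bound may depend on both arguments. In this wider setting the existence of $X^\varepsilon$ is an assumption.

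The ingredients are classical. Upgrading weak to strong convergence through an energy identity is Ball's energy method [1]. The drift is identified by Minty's trick [15]. The passage between large deviations and entropy, by conditioning and tilting, is described by Mariani [13]. Bounding the cost of a Girsanov drift by entropy goes back to Föllmer [6]; see Léonard [11] for jumps. Lemma 1 is a condensed form of estimates in [3].

### 1.4 Standard tools

**(T1) Itô's formula for the squared norm** [8]. Suppose that $X=x+\int_0^\cdot\xi\,ds+M$, where $M$ is an $H$-valued càdlàg locally square-integrable martingale with $M_0=0$. Suppose that $\xi$ is progressive and that a.s. $X\in L^\alpha(0,T;V)$ and $\xi\in L^{\alpha'}(0,T;V^*)$. Then
$$|X_t|^2=|x|^2+2\int_0^t\langle\xi,X\rangle\,ds+2\int_0^t\langle X_{s-},dM_s\rangle+[M]_t .$$

**(T2) The deterministic energy identity.** Let $u=u_0+\int_0^\cdot(\xi+b)\,ds$ belong to $L^\alpha(0,T;V)\cap L^\infty(0,T;H)$, where $\xi\in L^{\alpha'}(0,T;V^*)$ and $b\in L^1(0,T;H)$. Then $u\in C([0,T];H)$ and
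$$|u_t|^2=|u_0|^2+2\int_0^t\langle\xi+b,u\rangle\,ds.$$
To see this, reflect $u$ at $0$ and $T$ and mollify in time. The mollifications $u^j$ converge in $L^\alpha(0,T;V)$, and $\frac d{dt}|u^j-u^k|^2\to0$ in $L^1$. So they converge in $C([0,T];H)$, and the identity passes to the limit.

**(T3) Girsanov's theorem** [9, Theorem III.3.17]. If $Q\ll P$ is a probability measure, then the $Q$-compensator of $N^\varepsilon$ is $\varepsilon^{-1}\varphi\mu$ for some predictable $\varphi\ge0$. We call $\varphi$ the *intensity* of $Q$.

If $h$ is bounded, predictable and zero outside a fixed set of finite $\mu$-measure, then
$$W(h)=\exp\Big(\int h\,dN^\varepsilon-\varepsilon^{-1}\int(e^h-1)\,d\mu\Big)$$
has $P$-mean $1$, and the measure $W(h)P$ has intensity $e^h$.

**(T4) Davis's inequality** (see [14]). A Hilbert-valued càdlàg martingale with $M_0=0$ satisfies $\mathbb E\sup_{t\le T}|M_t|\le C\,\mathbb E[M]_T^{1/2}$, with $C$ universal.

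**(T5) The Dunford–Pettis theorem** [5, Section IV.2]. On a finite measure space, a set of real or Hilbert-valued functions is relatively weakly compact in $L^1$ if and only if it is bounded and uniformly integrable.

In particular, *if $p_n\to0$ weakly in $L^1(0,T)$, then $\int_0^tp_n\,ds\to0$ uniformly in $t$*, because these primitives converge pointwise and are equicontinuous.

## 2. The deterministic part

Fix measurable sets $\Gamma_k\uparrow Z_T$ with $\mu(\Gamma_k)<\infty$ and $L\le k$ on $\Gamma_k$. For $a>0$ and measurable $h:Z_T\to\mathbb R$, put
$$[h]_a=\inf_{\lambda>0}\frac1\lambda\Big(a+\int\Phi(\lambda|h|)\,d\mu\Big).$$
By (A4), $[L]_a$ and $[G]_a$ are finite.

**Lemma 1.**

(a) *If $J(g)\le a$, then $\int|h||g-1|\,d\mu\le[h]_a$. If $g$ is random and $\mathbb EJ(g)\le a$, the same bound holds for the expectation of the integral.*

(b) *If $|h_n|\le cL$ and $h_n\to0$ a.e., then $[h_n]_a\to0$. Also $[L1_{S\times Z}]_a\to0$ as the Lebesgue measure of $S\subset[0,T]$ tends to $0$.*

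(c) *If $J(g_n)\le a$, there are a control $g$ with $J(g)\le\limsup J(g_n)$ and a subsequence along which*
$$\int h(g_n-1)\,d\mu\to\int h(g-1)\,d\mu\quad\text{whenever } |h|\le cL \text{ for some } c .$$
*If $g_n$ converges pointwise, then $g$ is its limit.*

*Proof.* (a) Young's inequality $rs\le\ell(s)+e^r-1$ holds for $r\in\mathbb R$ and $s\ge0$. It gives $r(s-1)\le\ell(s)+\Phi(r)\le\ell(s)+\Phi(|r|)$. Hence $\lambda|h||g-1|\le\ell(g)+\Phi(\lambda|h|)$, and we integrate.

(b) In both cases the integral of $\Phi$ tends to $0$ for each fixed $\lambda$, by dominated convergence. So the upper limit is at most $a/\lambda$, for every $\lambda$.

(c) Since $\ell$ is superlinear, $(g_n)$ is uniformly integrable on each $\Gamma_k$. By (T5), a diagonal subsequence converges weakly in every $L^1(\Gamma_k)$ to some $g\ge0$. By Vitali's theorem, $g$ is the pointwise limit if there is one.

The functional $\int_{\Gamma_k}\ell(\cdot)\,d\mu$ is convex and lower semicontinuous on $L^1(\Gamma_k)$, hence weakly lower semicontinuous. Letting $k\to\infty$ gives the bound on $J(g)$. Finally, $h$ is bounded on $\Gamma_k$, and all the integrals over $\Gamma_k^c$ are bounded by $[h1_{\Gamma_k^c}]_a$, which tends to $0$ by (b). ∎

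**Definition.** Let $g$ be a control. A path $y\in D([0,T];H)\cap L^\alpha(0,T;V)$ is a *$\delta$-solution for $g$* if the two errors
$$m_t=y_t-x-\int_0^t\big(A(y)+B_g(y)\big)\,ds,$$
$$r_t=|y_t|^2-|x|^2-2\int_0^t\langle A(y)+B_g(y),y\rangle\,ds$$
satisfy $m_t\in H$ and $|m_t|+|r_t|\le\delta$ for all $t\le T$.

The integrals exist by (A3) and Lemma 1(a). By (T2), the $0$-solutions are exactly the solutions of (2).

We need one a priori bound. Suppose that $J(g)\le a$ and $|r_t|\le1$ for $t\in[0,\tau]$. Put $l_s=\int_ZL|g-1|\,d\nu$. By (A2), (A4) and $2s(1+s)\le3(1+s^2)$,
$$1+|y_t|^2+\theta\int_0^t\|y\|^\alpha ds\le2+|x|^2+\int_0^t(F+3l)(1+|y|^2)\,ds .$$
Gronwall's lemma gives, for $t\le\tau$,
$$|y_t|^2+\theta\int_0^t\|y\|^\alpha ds\le R_a^2:=(2+|x|^2)\exp\big(\|F\|_{L^1}+3[L]_a\big). \tag{3}$$

**Proposition 2.** *Let $y^n$ be a $\delta_n$-solution for $g_n$, where $\delta_n\to0$ and $J(g_n)\le a$. Let $g$ be given by Lemma 1(c). Then a subsequence of $(y^n)$ converges uniformly in $H$ to a solution of (2) with control $g$. Moreover, (2) has at most one solution for each control.*

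*Proof.* Pass to the subsequence of Lemma 1(c), and assume $\delta_n\le1$. Write $R=R_a$, $\xi^n=A(y^n)$ and $b^n=B_{g_n}(y^n)$. Below, $o(1)$ denotes a term that tends to $0$ uniformly in $t$.

*Step 1: weak limits.* By (3) and (A3), $(y^n)$ is bounded in $L^\alpha(0,T;V)$ and $(\xi^n)$ is bounded in $L^{\alpha'}(0,T;V^*)$. Also
$$\int_S|b^n|\,ds\le(1+R)[L1_{S\times Z}]_a,$$
so $(b^n)$ is bounded and uniformly integrable in $L^1(0,T;H)$. Along a subsequence, $y^n$, $\xi^n$ and $b^n$ converge weakly in these three spaces. Call the last two limits $\xi$ and $b$, and set
$$u_t=x+\int_0^t(\xi+b)\,ds,\qquad w^n=y^n-u .$$

The bound on the first error and (T5) give $\langle w^n_t,v\rangle=o(1)$ for each $v\in V$. Since $|y^n_t|\le R$, it follows that $u_t\in H$, that $|u_t|\le R$, and that $w^n_t\to0$ weakly in $H$ for every $t$. It also follows that $u$ is the weak limit of $y^n$ in $L^\alpha(0,T;V)$.

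Thus (T2) applies to $u$. In particular $u([0,T])$ is compact in $H$, so it can be covered by finitely many arbitrarily small balls with centres in $V$. As $|w^n_t|\le2R$, this gives $\langle w^n_t,u_t\rangle=o(1)$.

*Step 2: strong convergence.* We have $|w^n|^2=|y^n|^2-|u|^2-2\langle w^n,u\rangle$. Subtracting the energy identity of $u$ from the approximate one of $y^n$ therefore gives
$$|w^n_t|^2=2\int_0^t\langle\xi^n+b^n,w^n\rangle\,ds+2\int_0^t\langle\xi^n+b^n-\xi-b,u\rangle\,ds+o(1).$$
The second integrand tends to $0$ weakly in $L^1(0,T)$. By (T5),
$$|w^n_t|^2=2\int_0^t\langle\xi^n+b^n,w^n\rangle\,ds+o(1). \tag{4}$$

In the same way $\int_0^t\langle A(u),w^n\rangle\,ds=o(1)$. The functions $h_n(s,z)=\langle f(s,u_s,z),w^n_s\rangle$ tend to $0$ pointwise and satisfy $|h_n|\le2R(1+R)L$. Hence Lemma 1(a),(b) gives
$$\int_0^T|\langle B_{g_n}(u),w^n\rangle|\,ds\le[h_n]_a\to0 .$$
Subtract these two negligible terms from (4), and apply (A3) and (A4):
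$$
\begin{aligned}
|w^n_t|^2&=2\int_0^t\langle A(y^n)-A(u)+B_{g_n}(y^n)-B_{g_n}(u),\,w^n\rangle\,ds+o(1)\\
&\le\int_0^t\kappa_n|w^n|^2\,ds+o(1),
\end{aligned}\tag{5}
$$
where
$$\kappa_n=C_R(F+\|y^n\|^\alpha+\|u\|^\alpha)+2\int_ZG|g_n-1|\,d\nu .$$
The $\kappa_n$ are bounded in $L^1(0,T)$, so Gronwall's lemma gives $\sup_t|w^n_t|\to0$.

*Step 3: the limit solves (2).* First,
$$\int_0^T|b^n-B_{g_n}(u)|\,ds\le[G]_a\sup_t|w^n_t|\to0.$$
Lemma 1(c), applied to $h=\langle f(s,u_s,z),\psi_s\rangle$ with $\psi\in L^\infty(0,T;H)$, shows that $B_{g_n}(u)\to B_g(u)$ weakly in $L^1(0,T;H)$. Hence $b=B_g(u)$.

Next, (4) and Step 2 give $\int_0^T\langle\xi^n,w^n\rangle\,ds\to0$. Fix $\psi\in L^\infty(0,T;V)$ and let $0<\sigma\le1$. By (A3),
$$\int_0^T\langle\xi^n-A(u-\sigma\psi),\,w^n+\sigma\psi\rangle\,ds\le C\,\|w^n+\sigma\psi\|_{L^\infty(0,T;H)}^2,$$
with $C$ independent of $n$ and $\sigma$. Let $n\to\infty$ and divide by $\sigma$:
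$$\int_0^T\langle\xi-A(u-\sigma\psi),\psi\rangle\,ds\le C\sigma\|\psi\|^2_{L^\infty(0,T;H)} .$$
Let $\sigma\to0$, using (A1) and the domination provided by (A3). We get $\int_0^T\langle\xi-A(u),\psi\rangle\,ds\le0$ for every $\psi$, so $\xi=A(u)$.

*Uniqueness.* By (T2), the difference of two solutions with the same control satisfies (5) without the $o(1)$ term. It vanishes by Gronwall's lemma. ∎

## 3. The martingale estimate

**Proposition 3.** *For each $a>0$ there are numbers $\delta_\varepsilon\to0$ with the following property. Suppose that $Q\ll P$ has intensity $\varphi$ and that $\mathbb E_QJ(\varphi)\le a$. Then there is an event of $Q$-probability at least*
$$Q(J(\varphi)\le a)-\delta_\varepsilon$$
*on which $J(\varphi)\le a$ and $X^\varepsilon$ is a $\delta_\varepsilon$-solution for $\varphi$.*

*Proof.* We drop the superscript $\varepsilon$. Constants do not depend on $\varepsilon$ or $Q$. Define
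$$\tau=T\wedge\inf\{t:|X_t|>R_a+1\},\qquad k(s,z)=1_{\{s\le\tau\}}f(s,X_{s-},z).$$
The predictable function $\Psi=(k,\,2\langle k,X_{s-}\rangle)$ takes values in $H\oplus\mathbb R$ and satisfies $|\Psi|\le cL$. Put
$$M_t=\varepsilon\int_{Z_t}\Psi\,d\tilde N-\int_{Z_t}\Psi(\varphi-1)\,d\mu,\qquad \Sigma=\varepsilon\Big(\int L^2\,dN\Big)^{1/2},$$
where the stochastic integral is taken under $P$.

Equation (1) and formula (T1) hold $P$-a.s., hence $Q$-a.s. They say that, for $t\le\tau$, the errors of the path $X$ for the control $\varphi$ are
$$(m_t,r_t)=M_t+\Big(0,\ \varepsilon^2\int_{Z_t}|k|^2\,dN\Big).$$
Therefore
$$\sup_{t\le\tau}\big(|m_t|+|r_t|\big)\le2\sup_t|M_t|+c^2\Sigma^2. \tag{6}$$

*Bound on $\Sigma$.* Let $q_\varepsilon=\min(\varepsilon L^2,L)$ and $U=\varepsilon\int q_\varepsilon\,dN$. Split the atoms of $N$ according to whether $\varepsilon L\le1$ or $\varepsilon L>1$, and bound the $\ell^2$ norm by the $\ell^1$ norm on the second group. This gives $\Sigma\le U^{1/2}+U$. By Lemma 1(a),(b),
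$$\mathbb E_QU=\mathbb E_Q\int q_\varepsilon\varphi\,d\mu\le\varepsilon\int L^2d\mu+[q_\varepsilon]_a=:\eta_\varepsilon\to0 .$$
Hence $\mathbb E_Q\Sigma\le\eta_\varepsilon^{1/2}+\eta_\varepsilon$.

*Bound on $M$.* Define $M^j$ like $M$, with $\Psi1_{\Gamma_j}$ in place of $\Psi$. All its integrals are pathwise, and
$$M^j_t=\varepsilon\int_{Z_t\cap\Gamma_j}\Psi\,(dN-\varepsilon^{-1}\varphi\,d\mu).$$
This is a $Q$-martingale with $[M^j]_T\le c^2\Sigma^2$. By (T4), $\mathbb E_Q\sup_t|M^j_t|\le C\,\mathbb E_Q\Sigma$.

As $j\to\infty$, $M^j\to M$ uniformly in $Q$-probability. For the $\tilde N$-integral this follows from Doob's $L^2$ inequality under $P$, since $L\in L^2(\mu)$ and $Q\ll P$. For the $\mu$-integral it follows from dominated convergence. Fatou's lemma now gives $\mathbb E_Q\sup_t|M_t|\le C\,\mathbb E_Q\Sigma$.

*Conclusion.* By Markov's inequality there are $\delta_\varepsilon\to0$, independent of $Q$, such that the right side of (6) is at most $\delta_\varepsilon$ with $Q$-probability at least $1-\delta_\varepsilon$. We may assume $\delta_\varepsilon\le1$, since otherwise there is nothing to prove.

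Intersect this event with $\{J(\varphi)\le a\}$. On the intersection, (3) gives $|X_\tau|\le R_a$. If $\tau<T$, right continuity would give $|X_\tau|\ge R_a+1$. So $\tau=T$, and $X$ is a $\delta_\varepsilon$-solution for $\varphi$. ∎

## 4. Proof of the theorem

For $\varphi\ge0$ define the truncated logarithm
$$\log_k\varphi=1_{\Gamma_k}\cdot\max\big(-k,\min(\log\varphi,k)\big).$$
Suppose that $Q$ has intensity $\varphi$ and that $\mathbb E_QN^\varepsilon(\Gamma_k)<\infty$. For bounded predictable $h$ vanishing off $\Gamma_k$, the definition of the compensator gives
$$\varepsilon\,\mathbb E_Q\log W(h)=\mathbb E_Q\int(h\varphi-e^h+1)\,d\mu . \tag{7}$$

### The skeleton equation and the lower bound

Fix a control $g$ and any sequence $\varepsilon_n\to0$. Put $h_n=\log_ng$ and $g_n=e^{h_n}$. Then $g_n\to g$ pointwise. Also $g_n$ lies between $1$ and $g$, so $J(g_n)\le J(g)$.

For $\varepsilon=\varepsilon_n$, the measure $Q_n=W(h_n)P$ has intensity $g_n$. Proposition 3, with $a=J(g)+1$, gives events $\Omega_n$ with $Q_n(\Omega_n)\to1$ on which $X^{\varepsilon_n}$ is a $\delta_{\varepsilon_n}$-solution for $g_n$.

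For large $n$, choose any $\omega_n\in\Omega_n$. By Proposition 2, every subsequence of $X^{\varepsilon_n}(\omega_n)$ has a further subsequence converging uniformly to a solution of (2) with control $g$, and there is at most one such solution. This proves part 1, and it shows that $X^{\varepsilon_n}(\omega_n)\to Y^g$.

Now let $\mathcal O$ be an open set containing $Y^g$. Since the $\omega_n$ were arbitrary, $\Omega_n\subset\{X^{\varepsilon_n}\in\mathcal O\}$ for all large $n$. Jensen's inequality gives
$$\mathbb E_{Q_n}\log\frac{1+1_{\Omega_n}/P(\Omega_n)}{W(h_n)}\le\log\mathbb E_P\Big(1+\frac{1_{\Omega_n}}{P(\Omega_n)}\Big)=\log2 .$$
By (7), $\mathbb E_{Q_n}\log W(h_n)=J(g_n)/\varepsilon_n$. Hence
$$-Q_n(\Omega_n)\,\varepsilon_n\log P(\Omega_n)\le J(g)+\varepsilon_n\log2 ,$$
and so $\liminf_n\varepsilon_n\log P(X^{\varepsilon_n}\in\mathcal O)\ge-J(g)$. This holds for every sequence $\varepsilon_n\to0$ and every $g$ with $Y^g\in\mathcal O$, which is the lower bound.

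### Compactness of the level sets

Let $I(y^n)\le a$, and choose $g_n$ with $y^n=Y^{g_n}$ and $J(g_n)\le a+1/n$. By Proposition 2 with $\delta_n=0$, a subsequence converges uniformly to some $Y^g$ with $J(g)\le a$. This proves part 2.

### The upper bound

Let $\mathcal C$ be closed, and put $a_0=-\limsup_{\varepsilon\to0}\varepsilon\log P(X^\varepsilon\in\mathcal C)$. We may assume $a_0<\infty$. Fix $a>a'>a_0$. It suffices to show that $\inf_{\mathcal C}I\le a$.

Let $\Lambda_\varepsilon=\{X^\varepsilon\in\mathcal C\}$. If this set is not measurable, let $\Lambda_\varepsilon$ instead be a measurable superset of minimal probability. Along some sequence $\varepsilon_n\to0$ we have $P(\Lambda_{\varepsilon_n})\ge e^{-a'/\varepsilon_n}$.

For $\varepsilon=\varepsilon_n$, let $Q=P(\,\cdot\mid\Lambda_\varepsilon)$ and let $\varphi$ be its intensity. Every event of positive $Q$-probability meets $\{X^\varepsilon\in\mathcal C\}$. Since $Q\le e^{a'/\varepsilon}P$, formula (7) applies to $h=\log_k\varphi$, and Jensen's inequality gives
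$$\mathbb E_Q\int(h\varphi-e^h+1)\,d\mu\le\varepsilon\log\mathbb E_QW(h)\le a' .$$
The integrand is nonnegative, because $h$ lies between $0$ and $\log\varphi$. It tends to $\ell(\varphi)$ as $k\to\infty$. Fatou's lemma gives $\mathbb E_QJ(\varphi)\le a'$, and so
$$Q(J(\varphi)\le a)\ge1-a'/a>0 .$$

For large $n$, the event in Proposition 3 therefore has positive $Q$-probability, and so it meets $\{X^{\varepsilon_n}\in\mathcal C\}$. Choosing one point of the intersection gives a path $y^n\in\mathcal C$ that is a $\delta_{\varepsilon_n}$-solution for a control of cost at most $a$.

By Proposition 2, a subsequence of $(y^n)$ converges uniformly to some $Y^g$ with $J(g)\le a$. Since $\mathcal C$ is closed, $Y^g\in\mathcal C$. Thus $\inf_{\mathcal C}I\le a$, and the theorem is proved. ∎
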